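# Persistence of Navier-Stokes Singularities under Hyper-Dissipation – Discretely Self-Similar Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the unforced 3D hyper-dissipative (HD) Navier-Stokes (NS) system can form a singularity when the power $\beta$ of the Laplacian lies in $(1,\frac54)$ goes back to J.-L. Lions. Grujić and Xu proposed that the Laplacian is critical, in the sense that every $\beta>1$ excludes approximately self-similar blow-up. We show that, near $\beta=1$, hyper-dissipation removes no non-degenerate singularity of this kind. If the NS system has a non-degenerate backward discretely self-similar solution, then for every $\beta$ near $1$ the unforced HD system blows up from smooth, compactly supported data. These data are dense in the energy space, and the solutions lie in the turbulent scenario of Grujić and Xu. Conversely, Type I singularities with bounded constants for exponents tending to $1$ produce a non-trivial Type I ancient NS solution. The blow-up result is conditional: a discretely self-similar NS solution has been announced by Alpöge and Buckmaster, but we prove neither its existence nor its non-degeneracy.

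## 1. Introduction

The unforced 3D HD NS system is

$$\partial_tu+(-\Delta)^\beta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(\cdot,0)=u_0, \tag{1.1}$$

posed on $\mathbb R^3$. The case $\beta=1$ is the NS system. The scaling $u\mapsto\lambda^{2\beta-1}u(\lambda x,\lambda^{2\beta}t)$ preserves the energy when $\beta=\frac54$, and Lions [12] proved global regularity for $\beta\ge\frac54$. Tao [19] and Barbato, Morandin and Romito [2] weakened the critical dissipation by a logarithm. Colombo and Haffter [4] showed that global regularity is an open condition in the pair (datum, exponent). In the opposite direction, Tao [20] constructed blow-up for an averaged nonlinearity.

Grujić and Xu [7] consider rescaled profiles $u=(T-t)^{-\alpha_t}U\big(x/(T-t)^{\alpha_x},s\big)$ with $s=-\log(T-t)$. They state that for every $\beta>1$ blow-up is impossible near the self-similar exponents $(\alpha_x,\alpha_t)=(\frac1{2\beta},1-\frac1{2\beta})$. They derive this from a regularity criterion for turbulent flows, whose condition is given in their introduction as

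$$\frac{\|D^{(k)}u(t)\|_\infty^{\frac1{k+1}}}{\|D^{(2k)}u(t)\|_\infty^{\frac1{2k+1}}}\le c_*\,(T-t)^{-\frac{\beta-1}{2k+1}}. \tag{1.2}$$

The picture at $\beta=1$ changed in 2026. OpenAI [16] constructed a Type II singularity with a smooth force; see also Lei and Ren [11], and Córdoba, Martínez-Zoroa and Zheng [5] for earlier work with weak dissipation. Alpöge and Buckmaster [1] then announced a computer-assisted proof of unforced Type I blow-up, built on a backward discretely self-similar (DSS) solution. That is a solution on $t<0$ satisfying

$$u(x,t)=\lambda^{2\beta-1}Q^{-1}u(\lambda Qx,\lambda^{2\beta}t) \tag{1.3}$$

for some $\lambda>1$, where we also allow a fixed $Q\in O(3)$. Exactly self-similar NS solutions are excluded by Nečas, Růžička and Šverák [14] and Tsai [21].

This makes the question of [7] concrete: does a slightly stronger dissipation destroy such a singularity? We call a time slice of a DSS solution a *profile*. A profile is *non-degenerate* if the linearized periodic problem is solvable once $\lambda$ and $Q$ are allowed to vary. Both notions are defined in Section 3.

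**Theorem 1.1.** *Suppose that the NS system has a non-degenerate profile. Then there is $\varepsilon>0$ such that the following hold whenever $|\beta-1|<\varepsilon$.*

*(i) The system (1.1) has a non-zero backward DSS solution.*

*(ii) There is a divergence-free $u_0\in C_c^\infty(\mathbb R^3)$ whose solution is smooth and of finite energy on $[0,T)$, with $T<\infty$, and satisfies*

$$\|D^{(k)}u(t)\|_\infty\approx_k (T-t)^{-\frac{k+2\beta-1}{2\beta}}\qquad\text{as }t\to T,\text{ for every }k\ge0 .$$

*In self-similar variables it converges exponentially to the solution in (i).*

*(iii) Such data are dense among the divergence-free fields of $H^\sigma(\mathbb R^3)$ for every $0\le\sigma<\frac52-2\beta$.*

*(iv) If $\beta>1$, these solutions satisfy (1.2) for all $t$ near $T$ and all $k\ge1$, with $D^{(k)}$ the $k$-th derivative in any fixed direction. The constant $c_*$ is independent of $k$ and of the direction.*

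**Remark 1.2 (what is not proved).** Theorem 1.1 falls short of an unconditional solution of Lions' problem. We know [1] only through the accounts in [11, 15], according to which its numerical certificate has not been released. Non-degeneracy is the kind of condition that a Newton-type existence proof verifies, but we have not verified it for that solution. Also, $\varepsilon$ is not explicit.

**Remark 1.3.** By (ii) and (iv), a non-degenerate NS profile is incompatible with the sufficiency of (1.2) for regularity, for every $\beta>1$ close to $1$. We use no result of [7], and we do not claim to have located an error there.

The converse direction needs no unverified hypothesis. Set $\theta(\beta)=1-\frac3{4\beta}$, the self-similar blow-up rate of the $L^6$-norm.

**Theorem 1.4.** *(i) Let $\beta_n\to1$. Let $u_n$ be mild solutions of (1.1) with $\beta=\beta_n$ that blow up at times $T_n$, and suppose that*

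$$\limsup_{t\to T_n}\,(T_n-t)^{\theta(\beta_n)}\|u_n(t)\|_6\le M .$$

*Then the NS system has a non-zero mild solution on $(-\infty,0)$ with $\|u(t)\|_6\le M(-t)^{-1/4}$.*

*(ii) For every $M$ there is $\varepsilon>0$ such that, for $|\beta-1|<\varepsilon$, the system (1.1) has no non-zero exactly self-similar backward mild solution with $\|u(-1)\|_6\le M$.*

Here is the idea behind Theorem 1.1. A profile is a fixed point of the map "evolve for unit time, then zoom in". Changing $\beta$ changes the order of the equation, but at positive times the solution map still depends continuously on $\beta$. The period $\lambda$ and the rotation $Q$ have to move with $\beta$, and zooming is not continuous in operator norm. We therefore invert the linear part of the map. After this, the zoom enters the linearization only through its composition with a compact operator, which restores norm continuity. Brouwer's theorem then selects $\lambda$ and $Q$. Finally, we work in the sub-critical space $L^6$, where zooming contracts and test fields are dense, so that a stable manifold of finite codimension contains smooth, compactly supported data.

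Several of these ideas have precedents. Continuation of self-similar singularities in a parameter appears in Plecháč and Šverák [17]. Truncating a profile along a manifold of finite codimension is a standard device, see e.g. [13], and for $\beta=1$ the passage from a profile to smooth data is part of the announcement [1]. Part (iii) parallels the density result for forces in [3]. The compactness argument for Theorem 1.4 follows the rescaling method of [9].

The paper is organized as follows. Section 2 reviews the local theory and refines it to track the dependence on $\beta$. Section 3 defines profiles and non-degeneracy. Section 4 proves persistence and constructs the smooth data. Section 5 deduces Theorems 1.1 and 1.4.

## 2. A Review and Refinement of the Local Theory

Throughout, $\beta$ lies in a compact interval $J\subset(\frac34,\frac54)$, and constants are uniform on $J$. Let $X$ be the space of divergence-free fields in $L^6(\mathbb R^3)$, with norm $\|\cdot\|$. Let $\mathcal D$ be its dense subspace of smooth, compactly supported fields. The Leray projection is $\mathbb P$.

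The semigroup $S_\beta(t)=e^{-t(-\Delta)^\beta}$ is convolution with $G_{\beta,t}(x)=t^{-3/2\beta}G_\beta(t^{-1/2\beta}x)$, where $\widehat G_\beta=e^{-|\xi|^{2\beta}}$.

**Lemma 2.1.** *For $j\ge0$ and $1\le r\le\infty$, the map $\beta\mapsto\nabla^jG_\beta$ is continuous from $J$ to $L^r$. Consequently $S_\beta(t)$ is bounded on $L^r$, uniformly in $t>0$, and for $1<p\le r<\infty$,*

$$\|S_\beta(t)\mathbb P\operatorname{div}F\|_r\le C\,t^{-\frac1{2\beta}\left(1+\frac3p-\frac3r\right)}\|F\|_p. \tag{2.1}$$

*Proof.* The second derivatives of $\xi^\alpha e^{-|\xi|^{2\beta}}$ are $O(|\xi|^{-1/2})$ at the origin, so this symbol depends continuously on $\beta$ in $L^1\cap H^2$. Hence $\partial^\alpha G_\beta$ depends continuously on $\beta$ in $L^\infty$ and in $L^2\big((1+|x|^2)^2d x\big)\subset L^1$. The rest follows from scaling and Young's inequality. ∎

A *mild solution* is a function $u\in C([0,t_1];X)$ with

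$$u(t)=S_\beta(t)v-B_\beta(u,u)(t),\qquad B_\beta(u,w)(t)=\int_0^tS_\beta(t-s)\,\mathbb P\operatorname{div}(u\otimes w)(s)\,ds .$$

We write $u(t)=\Phi^\beta_t(v)$. For $(p,r)=(3,6)$, the singularity in (2.1) is $t^{-3/4\beta}$, which is integrable.

**Proposition 2.2.** *(a) Every $v\in X$ has a unique maximal mild solution. If its lifespan $T$ is finite, then $\|u(t)\|\to\infty$ as $t\to T$.*

*(b) If $\|u\|\le M$ on $[0,t_1]$ and $t_0>0$, then $\|u\|_{W^{k,6}}+\|\partial_tu\|_{W^{k,6}}\le C(k,M,t_0)$ on $[t_0,t_1]$, for every $k$.*

*(c) If $v\in\mathcal D$, then $u\in C([0,T);H^k)$ for every $k$. Thus $u$ is the classical finite-energy solution.*

*Proof.* Part (a) is the usual contraction argument, whose existence time depends only on $\|v\|$.

For (b), fix $\eta\in(0,1)$ with $\frac32+\eta<2\min J$. By interpolation, $S_\beta(t)\mathbb P\operatorname{div}$ maps the Bessel potential space $W^{s,3}$ to $W^{s+\eta,6}$ with norm at most $Ct^{-(3/2+\eta)/2\beta}$ for $t\le1$. The fractional Leibniz rule gives $\|u\otimes u\|_{W^{s,3}}\le C\|u\|_{W^{s,6}}\|u\|$. Each application of Duhamel's formula therefore gains $\eta$ derivatives. The equation then bounds $\partial_tu$.

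For (c), run the contraction argument in $H^k$, $k\ge 1$. By (2.1) with $(p,r)=(\frac32,2)$ and the bound $\|u\otimes u\|_{W^{k,3/2}}\le C\|u\|_{H^k}\|u\|$, we have

$$\|u(t)\|_{H^k}\le\|v\|_{H^k}+C\int_0^t(t-s)^{-3/4\beta}\|u(s)\|\,\|u(s)\|_{H^k}\,ds.$$

So the $H^k$-norm stays finite as long as the $L^6$-norm does. ∎

The refinement we need concerns the nonlinear part of the time-one map,

$$N_\beta(v)=\Phi_1^\beta(v)-S_\beta(1)v .$$

**Lemma 2.3.** *Suppose that $\Phi^{\beta_0}_t(v_0)$ exists on $[0,1]$. Then the following hold for $(\beta,v)$ near $(\beta_0,v_0)$.*

*(a) The solution $\Phi^\beta_t(v)$ exists on $[0,1]$ and is Lipschitz in $v$, uniformly in $t$.*

*(b) The map $N_\beta$ is $C^2$ in $v$, and $N_\beta(v)$ and $DN_\beta(v)$ are norm continuous in $(\beta,v)$.*

*(c) The operator $DN_\beta(v)$ is compact on $X$.*

*Proof.* Choose $q<\infty$ with $\frac3{4\beta}+\frac2q<1$ on $J$. Define $r$ by $\frac1r=1-\frac2q$, and put $Y=L^q(0,1;X)$.

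By Lemma 2.1 and dominated convergence, $\beta\mapsto G_{\beta,\cdot}$ is continuous into $L^q(0,1;L^1)$, and $\beta\mapsto\nabla G_{\beta,\cdot}$ is continuous into $L^r(0,1;L^{6/5})$. By the inequalities of Young and Hölder, the operators

$$S_\beta:X\to Y,\qquad B_\beta:Y\times Y\to C([0,1];X)$$

are bounded and norm continuous in $\beta$.

The equation $u-S_\beta v+B_\beta(u,u)=0$ is polynomial in $(u,v)\in Y\times X$. Its derivative in $u$ is the identity plus a Volterra operator, which has norm at most $C\ell^{1/q}\|u\|_Y$ on time intervals of length $\ell$. The derivative is therefore invertible, and the implicit function theorem gives (a) and (b).

For (c), write

$$DN_\beta(v)h=-\big(B_\beta(u,w)+B_\beta(w,u)\big)(1),$$

where $h\mapsto w$ is bounded from $X$ to $Y$. Commute $\mathbb P$ to the outside. Then approximate $\nabla G_{\beta,\cdot}$ in $L^r_tL^{6/5}_x$, and $u$ in $L^q_tL^6_x$, by smooth functions compactly supported in space-time. This approximates the map $w\mapsto (B_\beta(u,w)+B_\beta(w,u))(1)$ in norm by $\mathbb P$ composed with integral operators having smooth, compactly supported kernels. These are compact. ∎

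## 3. Non-Degeneracy of Profiles

For $\lambda>0$ and $Q\in O(3)$, define the *zoom*

$$(Z^\beta_{\lambda,Q}v)(x)=\lambda^{1-2\beta}\,Q\,v(Q^{-1}x/\lambda).$$

For fixed $\beta$ this is a group action on $X$. It is jointly strongly continuous in $(\beta,\lambda,Q)$. With $Z=Z^\beta_{\lambda,Q}$ and $\delta=2\beta-\frac32>0$, we have

$$\|Zv\|=\lambda^{-\delta}\|v\|,\qquad Z\,S_\beta(t)=S_\beta(\lambda^{2\beta}t)\,Z,\qquad Z\,\Phi^\beta_t=\Phi^\beta_{\lambda^{2\beta}t}\,Z. \tag{3.1}$$

**Definition 3.1.** A *profile* for the exponent $\beta$ is a triple $(v,\lambda,Q)$ with $0\ne v\in X$, $\lambda>1$ and $Q\in O(3)$, such that $\Phi^\beta_t(v)$ exists on $[0,1]$ and

$$Z^\beta_{\lambda,Q}\,\Phi_1^\beta(v)=v .$$

Put

$$t_n=\sum_{j=0}^{n-1}\lambda^{-2\beta j},\qquad T=\lim_{n\to\infty} t_n=(1-\lambda^{-2\beta})^{-1}. \tag{3.2}$$

By (3.1), the solution $u_*$ starting from a profile $v$ satisfies $u_*(t_n)=Z^{-n}v$. It blows up at $T$. After shifting $T$ to $0$, it extends to a solution of (1.3) on $t<0$. By Proposition 2.2(b), $v$ is smooth.

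Conversely, consider a non-zero smooth DSS solution of the NS system with the Type I bound $|u|\le C(|x|+\sqrt{-t})^{-1}$. It is a mild solution in $L^6$ by [6], so a suitable time slice is a profile. Interior regularity [18] gives $|\nabla u|\le C(|x|+\sqrt{-t})^{-2}$, and so this profile satisfies

$$|x|\,|\nabla v|\in L^6. \tag{3.3}$$

The heat kernel of order $\beta>1$ changes sign, so $S_\beta$ need not contract $L^6$. The next lemma makes up for this.

**Lemma 3.2.** *For $\lambda>1$, the operator $M=Z^\beta_{\lambda,Q}S_\beta(1)$ satisfies $\|M^n\|\le C\lambda^{-\delta n}$. The inverse $W=(I-M)^{-1}$ exists, and it is locally bounded and strongly continuous in $(\beta,\lambda,Q)$.*

*Proof.* By (3.1), $M^n=S_\beta(s_n)Z^n$ for some $s_n>0$, so Lemma 2.1 gives the bound. The series $W=\sum M^n$ converges locally uniformly in the parameters, and each term is strongly continuous. ∎

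The linearization at a profile is

$$L=Z\,D\Phi^\beta_1(v)=M+Z\,DN_\beta(v). \tag{3.4}$$

Hence $W(I-L)$ is a compact perturbation of the identity, and $I-L$ is Fredholm.

The symmetries of the system give $I-L$ a kernel, so they must be accounted for. For $\zeta=(\tau,A)\in\mathbb R\times\mathfrak{so}(3)$, set

$$\mathcal G_\zeta v=-\tau\big((2\beta-1)v+x\cdot\nabla v\big)+Av-(Ax)\cdot\nabla v .$$

If (3.3) holds, then $\mathcal G_\zeta v\in X$, and strong continuity gives

$$Z^\beta_{e^\tau,e^A}v-v=\int_0^1Z^\beta_{e^{s\tau},e^{sA}}\,\mathcal G_\zeta v\,ds=\mathcal G_\zeta v+o(|\zeta|). \tag{3.5}$$

Profiles are often sought within a symmetry class, and we allow for this. For a closed subgroup $H\subset O(3)$, possibly trivial, let $X_H$ be the space of $H$-equivariant fields in $X$. Let $\mathfrak z_H$ be the space of skew matrices that commute with $H$.

**Definition 3.3.** A profile $(v,\lambda,Q)$ satisfying (3.3) is *non-degenerate* if, for some $H$ with $v\in X_H$ and $QHQ^{-1}=H$, the subspace

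$$(I-L)X_H+\{\mathcal G_\zeta v:\ \zeta\in\mathbb R\times\mathfrak z_H\}$$

is dense in $X_H$.

Since $I-L$ is Fredholm, this subspace is closed, and so it equals $X_H$.

**Remark 3.4.** Only density is required. It is thus enough to solve the linearized problem for right-hand sides in any dense class, for instance a weighted space used in a computation. No stability is assumed: $L$ may have any other eigenvalues on or outside the unit circle.

## 4. Blow-Up with Dissipation Degree $\beta>1$ – The Non-Degenerate Case

The first result of this section continues a profile in the exponent.

**Theorem 4.1.** *Let $(v_0,\lambda_0,Q_0)$ be a non-degenerate profile for $\beta_0\in(\frac34,\frac54)$. Then there is a profile for every $\beta$ near $\beta_0$. These profiles can be chosen to converge to $(v_0,\lambda_0,Q_0)$ as $\beta\to\beta_0$.*

The second turns any profile, degenerate or not, into a singularity arising from smooth data. For a solution $u$ on $[0,T)$, write

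$$U(y,s)=(T-t)^{1-\frac1{2\beta}}\,u\big((T-t)^{\frac1{2\beta}}y,t\big),\qquad s=-\log(T-t).$$

Let $U_*$ denote this function for $u=u_*$.

**Theorem 4.2.** *Let $(v,\lambda,Q)$ be a profile for $\beta$, and let $T$ be given by (3.2). There are a finite-dimensional space $E\subset\mathcal D$ and constants $r_0,\kappa,C>0$ with the following property. For every $f\in X$ with $\|f\|\le r_0$, there is $e\in E$ with $\|e\|\le C\|f\|$ such that the solution starting from $v+f+e$ has lifespan $T$ and*

$$\|U(s)-U_*(s)\|_{W^{k,6}}\le C_k\,e^{-\kappa s}\qquad\text{for all }k\ge0\text{ and all large }s. \tag{4.1}$$

*Proof of Theorem 4.1.* We work in $X_H$. For $\zeta=(\tau,A)\in\mathbb R\times\mathfrak z_H$ and $\mu=(\beta,\zeta)$, let $Z_\mu$ be the zoom with exponent $\beta$ and parameters $(e^\tau\lambda_0,e^AQ_0)$. Let $W_\mu$ be the corresponding operator from Lemma 3.2. Since $e^AQ_0$ normalizes $H$, both operators preserve $X_H$. Put $\mu_0=(\beta_0,0)$, and define

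$$F(v,\mu)=W_\mu\big(v-Z_\mu\Phi^\beta_1(v)\big)=v-W_\mu Z_\mu N_\beta(v).$$

Zeros of $F$ near $(v_0,\mu_0)$ are profiles. The map $F$ is continuous by Lemmas 2.3 and 3.2.

*Step 1: $D_vF$ is norm continuous.* Let $(v',\mu')\to(v,\mu)$. Then

$$\begin{aligned}D_vF(v,\mu)-D_vF(v',\mu')={}&W_{\mu'}Z_{\mu'}\big(DN_{\beta'}(v')-DN_\beta(v)\big)\\&+\big(W_{\mu'}Z_{\mu'}-W_\mu Z_\mu\big)DN_\beta(v).\end{aligned}$$

The first term tends to zero in norm by Lemma 2.3(b). The second is a bounded, strongly null family composed with a fixed compact operator, so it also tends to zero in norm.

*Step 2: dependence on $\zeta$ at the base point.* Since $Z_{\mu_0}\Phi_1^{\beta_0}(v_0)=v_0$, the expansion (3.5) and the strong continuity of $W_\mu$ give

$$F(v_0,(\beta_0,\zeta))=W_{(\beta_0,\zeta)}\big(v_0-Z^{\beta_0}_{e^\tau,e^A}v_0\big)=-W_{\mu_0}\mathcal G_\zeta v_0+o(|\zeta|). \tag{4.2}$$

*Step 3: the fixed point.* We have $D_vF(v_0,\mu_0)=W_{\mu_0}(I-L)$. Let $X_1$ be a closed complement in $X_H$ of its finite-dimensional kernel. By non-degeneracy, there is a subspace $\mathfrak h\subset\mathbb R\times\mathfrak z_H$ for which

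$$\mathcal B(h,\zeta)=W_{\mu_0}\big((I-L)h-\mathcal G_\zeta v_0\big)$$

is an isomorphism from $X_1\times\mathfrak h$ onto $X_H$. Give $X_1\times\mathfrak h$ the maximum norm, and set

$$\Psi_\beta(h,\zeta)=(h,\zeta)-\mathcal B^{-1}F(v_0+h,(\beta,\zeta)).$$

By Step 1, if $r$ and $|\beta-\beta_0|$ are small, then $\|D_h\Psi_\beta\|\le\frac14$ on the ball $\{\|h\|\le r,\ |\zeta|\le r\}$.

By (4.2), after reducing $r$, we have $\|\Psi_{\beta_0}(0,\zeta)\|\le\frac r4$ for $|\zeta|\le r$. The set $\{|\zeta|\le r\}$ is compact and $F$ is continuous. Hence there is $\varepsilon(r)>0$ such that $\|\Psi_\beta(0,\zeta)\|\le\frac r2$ whenever $|\zeta|\le r$ and $|\beta-\beta_0|\le\varepsilon(r)$.

For such $\beta$, the map $\Psi_\beta$ sends the ball into itself and is a contraction in $h$. Its first component thus has a unique fixed point $h(\zeta)$, which is continuous in $\zeta$. The second component of $\Psi_\beta(h(\zeta),\zeta)$ is then a continuous self-map of a finite-dimensional closed ball. Brouwer's theorem gives a fixed point of this map, and hence a zero of $F$.

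We may take $r$ as small as we like. In particular $v_0+h\ne0$ and $e^\tau\lambda_0>1$, and the stated convergence holds. ∎

*Proof of Theorem 4.2.* We now work in the full space $X$, and drop $\beta$ from the notation.

*Step 1: spectral splitting.* By Lemma 3.2, the spectral radius of $M$ is at most $\lambda^{-\delta}<1$. By (3.4), $L-M$ is compact. The analytic Fredholm theorem shows that the spectrum of $L$ in $\{|z|>\lambda^{-\delta}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\rho\in(\lambda^{-\delta},1)$ so that the circle $|z|=\rho$ avoids the spectrum. Let $P_s$ and $P_u$ be the spectral projections for the inside and the outside of this circle. They are real, and $P_u$ has finite rank. For some $\rho_1<\rho<\rho_2$,

$$\|L^nP_s\|\le C\rho_1^n,\qquad\|L^{-n}P_u\|\le C\rho_2^{-n}\qquad(n\ge0). \tag{4.3}$$

Since $\mathcal D$ is dense, $P_u\mathcal D=P_uX$. Choose a subspace $E\subset\mathcal D$ that $P_u$ maps bijectively onto $P_uX$, and let $\mathcal J:P_uX\to E$ be the inverse.

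*Step 2: a converging orbit.* By Lemma 2.3,

$$Z\Phi_1(v+h)=v+Lh+q(h),$$

where $q(0)=0$ and $q$ has Lipschitz constant at most $Cr$ on $\{\|h\|\le r\}$. For sequences with $\sup_n\rho^{-n}\|h_n\|\le r$, consider the system

$$e=-\mathcal J\Big(P_uf+\sum_{j\ge0}L^{-1-j}P_u\,q(h_j)\Big),$$

$$h_n=L^nP_s(f+e)+\sum_{j<n}L^{n-1-j}P_s\,q(h_j)-\sum_{j\ge n}L^{n-1-j}P_u\,q(h_j).$$

Substitute the first line into the second. By (4.3), the resulting map on sequences has Lipschitz constant at most $Cr$ in the weighted norm, and it sends $0$ to a sequence of norm at most $C\|f\|$. For small $r$ and $r_0$ it has a fixed point, with

$$\|e\|\le C\|f\|,\qquad\|h_n\|\le C\rho^n\|f\|.$$

The two formulas give $h_0=f+e$ and $h_{n+1}=Lh_n+q(h_n)$.

*Step 3: blow-up and convergence.* Let $u$ be the solution starting from $v+f+e$. By (3.1) and induction on $n$,

$$Z^nu(t_n+\lambda^{-2\beta n}t')=\Phi_{t'}(v+h_n),\qquad0\le t'\le1 .$$

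So $u$ exists on $[0,T)$, and $\|u(t_n)\|=\lambda^{\delta n}\|v+h_n\|\to\infty$. The lifespan is therefore $T$.

For $t=t_n+\lambda^{-2\beta n}t'$ we have $T-t=\lambda^{-2\beta n}(T-t')$. Hence

$$U(s)=Z_{(T-t')^{-1/2\beta},\,Q^{-n}}\ \Phi_{t'}(v+h_n), \tag{4.4}$$

and the same formula with $h_n=0$ gives $U_*(s)$. The dilation factor in (4.4) ranges over a compact subset of $(0,\infty)$. By Lemma 2.3(a), $\|U(s)-U_*(s)\|\le C\rho^n$.

Proposition 2.2(b), applied over two consecutive periods, bounds $U(s)$ and $U_*(s)$ in $W^{2k,6}$ for $n\ge1$. Interpolation gives $\|U(s)-U_*(s)\|_{W^{k,6}}\le C_k\rho^{n/2}$. Since $s=2\beta n\log\lambda+O(1)$, this is (4.1). ∎

**Remark 4.3.** Non-degeneracy is used only in Theorem 4.1. Our argument cannot dispense with it, because a degenerate fixed point could be a fold in $\beta$ and continue only towards $\beta<1$.

## 5. Realizing and Ruling Out Rescaled Blow-Up Profiles

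*Proof of Theorem 1.1.* Theorem 4.1 with $\beta_0=1$ gives a profile $(v,\lambda,Q)$ for each $\beta$ near $1$. This proves (i).

*(ii)* Choose $\varphi\in\mathcal D$ with $\|\varphi-v\|\le r_0/2$, and apply Theorem 4.2 with $f=\varphi-v$. The datum $u_0=\varphi+e$ lies in $\mathcal D$. By Proposition 2.2(c), its solution is smooth and of finite energy on $[0,T)$.

By Proposition 2.2(b), the set $\{\Phi_{t'}(v):0\le t'\le1\}$ is compact in every $W^{k,6}$, and hence in every $W^{k,\infty}$. It does not contain $0$, since $\Phi_1(v)\ne0$. A non-zero function in $L^6$ cannot be a polynomial along every line parallel to a given direction. For a unit vector $\nu$, put

$$m_k=\|\partial_\nu^kU(s)\|_\infty .$$

By compactness, (4.1) and (4.4), there are constants with

$$0<c_k\le m_k\le C_k\qquad\text{for all }\nu\text{ and all }s\ge s_k. \tag{5.1}$$

Since

$$\|\partial_\nu^ku(t)\|_\infty=(T-t)^{-\frac{k+2\beta-1}{2\beta}}\,m_k, \tag{5.2}$$

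the stated rates follow.

*(iii)* It suffices to approximate a given $w\in\mathcal D$. Write $Z_R=Z^\beta_{R,I}$. By (3.1), $\|Z_Rw\|\to0$ as $R\to\infty$. For large $R$ we may therefore apply Theorem 4.2 with $f=\varphi-v+Z_Rw$. This gives elements $e_R$ in a bounded subset of $E$.

By scaling, the datum

$$u_0=w+Z_R^{-1}(\varphi+e_R)\in\mathcal D$$

blows up in the same way as in (ii). As $E$ is finite-dimensional,

$$\|u_0-w\|_{H^\sigma}\le CR^{\sigma+2\beta-\frac52}\longrightarrow0 .$$

*(iv)* The Landau-Kolmogorov inequality [10], applied along lines, gives $m_j\le2\,m_0^{1-j/n}m_n^{j/n}$ for $0<j<n$. Take $n=2k$, first with $j=k$ and then with $j=1$. Using (5.1) only for the orders $0$ and $1$, we get

$$m_k^2\le4m_0m_{2k},\qquad m_{2k}\ge m_0\Big(\frac{m_1}{2m_0}\Big)^{2k}\ge c^{2k+1},$$

with $c>0$ independent of $k$, of $\nu$ and of large $s$. Therefore

$$\frac{m_k^{1/(k+1)}}{m_{2k}^{1/(2k+1)}}\le(4m_0)^{\frac1{2k+2}}\;m_{2k}^{-\frac1{(2k+1)(2k+2)}}\le\Big(\frac{4m_0}{c}\Big)^{\frac1{2k+2}}\le c_* .$$

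By (5.2), the left side of (1.2) is then at most

$$c_*\,(T-t)^{-\frac{k}{\beta(k+1)}\cdot\frac{\beta-1}{2k+1}}.$$

Since $\frac k{\beta(k+1)}<1$ and $\beta>1$, this implies (1.2) when $T-t\le1$. ∎

*Proof of Theorem 1.4.* *(i)* After a time shift and a rescaling, $u_n$ is defined on $(-n-2,0)$, blows up at $0$, and satisfies

$$\|u_n(t)\|\le\big(M+\tfrac1n\big)(-t)^{-\theta(\beta_n)} .$$

We claim that $\|u_n(-1)\|_{12}\ge c>0$. For both $(p,r)=(6,12)$ and $(p,r)=(4,6)$, the singularity in (2.1) is $t^{-5/8\beta}$, which is integrable. Suppose that $\|u_n(-1)\|_{12}$ were small. The first estimate and a continuity argument would keep $\|u_n\|_{12}$ small on $[-1,0)$. The second, with $\|u\otimes u\|_4\le\|u\|_{12}\|u\|$, would then bound $\|u_n\|$ up to time $0$. This contradicts blow-up and proves the claim.

Since $\|u\|_{12}^2\le\|u\|\,\|u\|_\infty$, there are points $y_n$ with $|u_n(y_n,-1)|\ge c'>0$. Translate $y_n$ to the origin.

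By Proposition 2.2(b) and the Arzelà-Ascoli theorem, a subsequence converges locally uniformly on $\mathbb R^3\times(-\infty,0)$. The limit $u$ satisfies $|u(0,-1)|\ge c'$ and $\|u(t)\|\le M(-t)^{-1/4}$. At each time, $u_n\rightharpoonup u$ in $L^6$ and $u_n\otimes u_n\rightharpoonup u\otimes u$ in $L^3$.

For $\psi\in\mathcal D$ and $t>0$, Lemma 2.1 gives $S_{\beta_n}(t)\psi\to S_1(t)\psi$ in $L^{6/5}\cap W^{1,3/2}$, with uniform bounds. We may therefore pass to the limit in Duhamel's formula tested against $\psi$. Thus $u$ is a mild NS solution.

*(ii)* Suppose not. Then there are $\beta_n\to1$ and mild solutions

$$u_n(x,t)=(-t)^{-1+\frac1{2\beta_n}}\,U_n\big(x/(-t)^{\frac1{2\beta_n}}\big),\qquad0<\|U_n\|\le M .$$

As in (i), there are points $y_n$ with $|U_n(y_n)|\ge c'$. By Proposition 2.2(b), the functions $U_n$, $\nabla U_n$ and

$$\partial_tu_n(\cdot,-1)=\Big(1-\frac1{2\beta_n}\Big)U_n+\frac1{2\beta_n}\,y\cdot\nabla U_n$$

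are uniformly bounded. Hence so is $y\cdot\nabla U_n$.

It follows that $|U_n|\ge c'/4$ in a neighborhood of fixed width of a segment $\{Ry_n:1\le R\le1+\eta\}$, with $\eta>0$ independent of $n$. The $L^6$-bound then forces $y_n$ to be bounded.

No translation is therefore needed in the proof of (i), and the limit is a non-zero backward self-similar NS solution with profile in $L^6$. Tsai [21, Theorem 1] proved that such a solution vanishes if its profile lies in $L^q$ for some $3<q<\infty$. This is a contradiction. ∎
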